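\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fD}{\mathfrak D}
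\newcommand{\FR}{\mathrm{FR}}
\newcommand{\Th}{\mathrm{TH}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Aut}{Aut}

\title{Sharp Asymptotics for the Lov\'asz--Schrijver Hierarchy\\ on Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feige and Krauthgamer showed that $r$ rounds of the Lov\'asz--Schrijver semidefinite hierarchy for independent set have value roughly $\sqrt{n/2^r}$ on $G(n,1/2)$. We determine this value up to a factor $1+o(1)$. For every $r\ge2$ with $n/2^r\gg\log^2n$, with high probability,
\begin{enumerate}
\item the value is $(\kappa+o(1))\sqrt{n/2^r}$, for a single constant $\kappa$ that is given by a variational problem and lies between $1.36$ and $1.407$;
\item if the first round is replaced by the theta body, the same holds with the explicit constant $\kappa_\vartheta=1.4069\ldots$
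\end{enumerate}
The range of $r$ is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

How well can a given number of rounds of lift-and-project bound the independence number of a random graph? We study this question for the semidefinite hierarchy of Lov\'asz and Schrijver \cite{LS91}. For a convex set $K\subseteq[0,1]^n$, the set $N_+(K)$ consists of the vectors $x$ for which some symmetric matrix $Y$ satisfies
\begin{equation}\label{eq:LS}
\diag Y=x,\qquad Y\succeq xx^\top,\qquad Ye_i\in x_iK,\qquad x-Ye_i\in(1-x_i)K\quad\text{for all }i.
\end{equation}
The hierarchy starts from the edge relaxation $\FR(G)=\{x\in[0,1]^n:x_i+x_j\le1\text{ for }ij\in E\}$. Its first round lies inside the theta body $\Th(G)$. This is the set of $x$ for which some $Y\succeq xx^\top$ has diagonal $x$ and vanishes on the edges. The maximum of $\langle c,x\rangle$ over $\Th(G)$ is the weighted Lov\'asz number $\vartheta(G,c)$, and $\vartheta(G)=\vartheta(G,\one)$.

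For $G\sim G(n,1/2)$ the independence number is about $2\log_2n$, while Juh\'asz \cite{Juh82} showed that $\vartheta(G)=\Theta(\sqrt n)$. Feige and Krauthgamer \cite{FK03} analyzed the higher rounds. For fixed $\delta>0$ and $r=o(\log n)$, they placed the maximum of $\sum_ix_i$ over $N_+^r(\FR(G))$ between
\[
\sqrt{n/(2+\delta)^{r+1}}\qquad\text{and}\qquad4\sqrt{n/(2-\delta)^{r+1}}.
\]

Leading constants have been harder to find. For $\vartheta$ itself the constant was open for four decades, until Potechin and Xu \cite{PX26} proved that $\vartheta(G)=(1+o(1))\sqrt n$. They describe this as a prerequisite for sharp results at higher levels. For the stronger sum-of-squares hierarchy there are lower bounds of $n^{1/2-o(1)}$ at constant degree \cite{BHK19} and $\Omega(\sqrt n)$ at degree four \cite{XFQT26}. We know of no sharp constant beyond the first level of either hierarchy.

The higher rounds bring a new difficulty. Every column of $Y$ in \eqref{eq:LS} must be feasible for the previous round. The optimal columns are not constant, and they depend on the whole graph. So we must determine the shape of the previous relaxation in exponentially many directions at once.

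\paragraph{Our Results}
We find the asymptotic value of every round $r\ge2$, up to the point where it becomes comparable to the independence number.

\begin{theorem}[Main theorem for the standard hierarchy]\label{thm:main}
There is an absolute constant $\kappa\in(1.36,1.407)$ with the following property. Let $G\sim G(n,1/2)$, and let $r=r(n)\ge2$ satisfy $n/(2^r\log^2n)\to\infty$. Then, with high probability,
\[
\max\Big\{\sum_ix_i:x\in N_+^r(\FR(G))\Big\}=(\kappa+o(1))\sqrt{n/2^r}.
\]
\end{theorem}

\begin{theorem}[Main theorem for the hierarchy over the theta body]\label{thm:theta}
Under the same assumptions, with high probability,
\[
\max\Big\{\sum_ix_i:x\in N_+^{r-1}(\Th(G))\Big\}=(\kappa_\vartheta+o(1))\sqrt{n/2^r}.
\]
Here $\kappa_\vartheta=1.4069\ldots$ is twice the value of the scalar problem in Lemma~\ref{lem:scalar}, taken over the nonnegative part of the unit ball of $L^2$.
\end{theorem}

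The constant $\kappa_\vartheta$ is explicit because the theta body of a random graph looks like a Euclidean ball. The case $c=\one$ of the next theorem is the result of \cite{PX26}.

\begin{theorem}[Shape of the theta body]\label{thm:ball}
Fix $M,\eps>0$. With probability $1-e^{-\Omega(n)}$, every $c\in[0,M]^n$ satisfies $\big|\vartheta(G,c)-|c|\big|\le\eps\sqrt n$, where $|c|$ is the Euclidean norm.
\end{theorem}

\begin{remark}
The range of $r$ cannot be widened: if $n/2^r=o(\log^2n)$, then $\sqrt{n/2^r}$ is of smaller order than the independence number. We do not have a closed form for $\kappa$. It is the value of the problem that defines $\kappa_\vartheta$, with the ball replaced by a convex set constructed in Section~\ref{sec:first}.
\end{remark}

We work with graph matrices \cite{AMP16}. The correspondence between Chebyshev polynomials and concatenations of shapes, and the resulting free independence, were established in \cite{PX26} and by de la Cerda, Potechin, Tulsiani and Xu \cite{CPTX26} for their families of shapes. Both papers take the positive part of a semicircular matrix and correct it to satisfy linear constraints. In \cite{CPTX26} the correction is designed to have no non-free component. We use these techniques, and prove the versions that we need. The parallel rule in Lemma~\ref{lem:rules} is a two-terminal analogue of the Gaussian calculus of Jones and Pesenti \cite{JP24}. The passage from two rounds to many follows \cite{FK03}. The use of Grothendieck's inequality to control noise in a random semidefinite program goes back to \cite{GV16}.

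\paragraph{Roadmap of Our Work}
Section~\ref{sec:overview} outlines the proof and collects elementary facts. The remaining sections are as follows.
\begin{enumerate}
\item Section~\ref{sec:limit} builds a Hilbert space in which the limiting programs live.
\item Section~\ref{sec:round} turns solutions in that space into exact solutions for finite $n$.
\item Sections~\ref{sec:first} and~\ref{sec:second} analyze the first and second rounds.
\item Section~\ref{sec:final} treats all later rounds and proves the main theorems.
\end{enumerate}
The numerical values are verified in Appendix~\ref{app}.

\paragraph{Notation.}
We treat the two hierarchies together. In the \emph{standard case} $K_r(G)=N_+^r(\FR(G))$, and in the \emph{theta case} $K_r(G)=N_+^{r-1}(\Th(G))$. We also use the following conventions.
\begin{enumerate}
\item $\val_r(G)$ is the maximum of $\sum_ix_i$ over $K_r(G)$, and $x(T)=\sum_{i\in T}x_i$.
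\item $G_S$ is the subgraph induced by the vertices outside $S$ that have no neighbor in $S$.
\item $\Xi$ is the matrix with $+1$ on non-edges, $-1$ on edges and zero diagonal. Its restriction to $T\times T$ is $\Xi_T$. The all-ones matrix is $J$.
\item $X=X_+-X_-$ splits a symmetric matrix into its positive and negative spectral parts.
\item ``Probability $1-e^{-\omega(n)}$'' means that for every $A$ the failure probability is eventually below $e^{-An}$.
\end{enumerate}

\section{Technical Overview}\label{sec:overview}

\subsection{Only Two Rounds Are Delicate}
Conditioning on a vertex halves the graph, so each round divides the value by at least about $\sqrt2$. In the other direction, consider the \emph{flat} solution with $x=\rho\one$ and $Y_{ij}=2\rho^2$ on non-edges. It satisfies $Y\succeq xx^\top$ as long as $\rho$ is below about $1/(2\sqrt n)$. We will see that two rounds already bring the value down to at most $\sqrt{n/2}$. From the third round on, the flat solution is therefore available and loses nothing. The problem is to solve the second round.

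\subsection{Two Views of One Matrix}
Our programs combine entrywise constraints with a spectral constraint. We expand their solutions in graph matrices of series--parallel networks. A network is a \emph{chain} if it is a series composition, and a \emph{brick} otherwise.

Entrywise, the chains are independent Gaussians, and the bricks are the remaining Hermite polynomials in these Gaussians and the input. As matrices, the bricks are free semicirculars, and the chains are their higher Chebyshev polynomials. So the linear part in one view is the nonlinear part in the other. This reduces the second round to a scalar problem. It also lets us find primal and dual solutions by Hahn--Banach separation.

\subsection{From the Limit to Exact Solutions}
A solution in the limit gives a matrix that is only approximately feasible, and that may have outlying negative eigenvalues. We repair it in two stages. First we cancel the chain part of the error. What remains is semicircular, and so is small in operator norm. Then we remove the outliers, using a few pairs whose status we have not yet revealed. The failure probability is $e^{-\omega(n)}$, which allows a union bound over all discretized weight vectors.

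\subsection{Elementary Facts}
The following facts are standard \cite{LS91,FK03,GLS88}. The first three follow from \eqref{eq:LS} by induction.

\begin{fact}\label{fact}
\begin{enumerate}
\item The sets $K_r(G)$ are convex and down-closed, and $K_{r+1}\subseteq K_r\subseteq\Th\subseteq\FR$ for $r\ge1$.
\item The points of $K_r(G)$ supported on $U$ form $K_r(G[U])$.
\item If $x\in K_r(G)$ vanishes on $i$ and its neighbors, then $x+e_i\in K_r(G)$.
\item $\vartheta(G,c)\,\vartheta(\overline G,c)\ge|c|^2$ for all $c\ge0$.
\end{enumerate}
\end{fact}

\begin{lemma}[Flat step \cite{FK03}]\label{lem:flat}
Let $K$ be $\FR(G)$ or some $K_r(G)$. Let $T\subseteq[n]$ and $0<\rho\le1/2$ satisfy $\rho(1+\|\Xi_T\|_\op)\le1$. Suppose that $K$ contains $\frac\rho{1-\rho}\one_T$, and contains $2\rho\one_{T\cap V(G_{\{i\}})}$ for each $i\in T$. Then $\rho\one_T\in N_+(K)$.
\end{lemma}
\begin{proof}
Take $Y=\rho I+\rho^2(J-I+\Xi_T)$ on $T\times T$. Then $Y-\rho^2J=\rho((1-\rho)I+\rho\Xi_T)\succeq0$. The column conditions follow from Fact~\ref{fact}.
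\end{proof}

\begin{lemma}[Small sets]\label{lem:small}
Let $\Delta(\eta)=C_0\sqrt{\eta\log(e/\eta)}$ for a large absolute constant $C_0$, and fix $\eta\in(0,1]$. With probability $1-e^{-\Omega(n)}$, every $T$ with $|T|\le\eta n$ satisfies
\[
\max_{x\in\Th(G)}x(T)\le\Delta(\eta)\sqrt n,\qquad \frac{\one_T}{\Delta(\eta)\sqrt n}\in K_2(G).
\]
\end{lemma}
\begin{proof}
Put $R=1+\|\Xi_T\|_\op$. Hoeffding's inequality and a net give $\PP(\|\Xi_T\|_\op>t)\le2\cdot9^{|T|}e^{-ct^2}$. By a union bound, $8R\le\Delta(\eta)\sqrt n$ for all such $T$. For $x\in\Th(G)$ with witness $Y$, restricted to $T$, we have $x(T)^2\le\langle J,Y\rangle=\langle I+\Xi_T,Y\rangle\le R\,x(T)$. Since $\frac12\one\in\FR(G)$, two applications of Lemma~\ref{lem:flat} give $\one_T/(8R)\in N_+^2(\FR(G))$.
\end{proof}

\section{The Limit Space: Series--Parallel Graph Matrices}\label{sec:limit}

Fix $k$, let $k$ divide $n$, and split $[n]$ into $k$ equal classes called \emph{types}. Let $s(i)$ be the type of $i$. Let $g=(g_{ij})$ be independent standard Gaussians indexed by unordered pairs, and let $H_l$ be the orthonormal Hermite polynomials.

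\subsection{Series and Parallel Composition}

\begin{definition}[Networks]
A \emph{network} is a simple graph with two terminals, a source and a sink, that can be built from single edges by series composition $\circ$ and parallel composition $\parallel$. Its vertices carry types, and its edges carry labels $l(e)\ge1$. It is a \emph{chain} if it is a series composition, and a \emph{brick} otherwise. We write $v(\tau)$ for the number of interior (non-terminal) vertices of $\tau$, and $\tau^\top$ for $\tau$ with its terminals exchanged. Isomorphisms preserve terminals, types and labels.
\end{definition}

Every vertex of a network lies on a source--sink path. A network is uniquely a series composition of bricks. It is also uniquely a parallel composition of chains and at most one edge joining the terminals. These chains correspond to the connected components of its interior.

\begin{definition}[Graph matrices]
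For $i\ne j$ put
\[
Z_\tau[i,j]=n^{-v(\tau)/2}\sum_\phi\prod_{e\in E(\tau)}H_{l(e)}(g_{\phi(e)}).
\]
The sum is over injective type-preserving maps $\phi$ into $[n]$ that send the source to $i$ and the sink to $j$. Put $Z_\tau[i,i]=0$ and $M_\tau=Z_\tau/\sqrt n$. Let $P_s$ be the coordinate projection onto type $s$.
\end{definition}

The entries $Z_\tau[i,j]$ are centered, and they are orthogonal for non-isomorphic networks. When $i$ and $j$ have the types of the terminals, $\E Z_\tau[i,j]^2$ tends to $\varsigma_\tau^2:=|\Aut\tau|\,k^{-v(\tau)}$.

\begin{lemma}[Product rules]\label{lem:rules}
\leavevmode
\begin{enumerate}
\item \textbf{Parallel rule.} Let $\sigma$ be a chain, and let $\tau$ be a network with the same terminal types that has $a$ parallel copies of $\sigma$. Then
\[
Z_\sigma[i,j]Z_\tau[i,j]=Z_{\sigma\parallel\tau}[i,j]+a\,\varsigma_\sigma^2Z_{\tau\setminus\sigma}[i,j]+O(n^{-1/2})
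\]
in every $L^p$. Here $\tau\setminus\sigma$ has one copy removed, and $Z=1$ if nothing is left.
\item \textbf{Series rule.} If the sink of $\sigma$ and the source of $\tau$ have the same type, then
\[
M_\sigma M_\tau=M_{\sigma\circ\tau}+\sum_{\sigma=\sigma'\circ\alpha,\ \tau=\alpha^\top\circ\tau'}\frac{\varsigma_\alpha^2}k\,M_{\sigma'\circ\tau'}+\mathrm{Err},
\]
where $\|\mathrm{Err}\|_F=O(1)$ in every $L^p$. The segments $\sigma'$ and $\tau'$ may be empty. If both are, $M_{\sigma'\circ\tau'}$ means $P_s$, where $s$ is the type of the source of $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand the product over pairs of maps, and group the pairs by which vertices of $\sigma$ collide with vertices of $\tau$. On each doubled edge, expand the product of two Hermite polynomials in the Hermite basis. Each resulting term is a sum over the injective embeddings of a labeled simple graph.

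Call an interior vertex of that graph \emph{dead} if it has no edges. Terminals are never dead. Summing over a dead vertex gives a factor $n/k-O(1)$. The sum over the other $v$ interior vertices is $O(n^{v/2})$ in $L^2$, because embeddings with different labeled edge sets are orthogonal. By hypercontractivity the same holds in $L^p$. A dead vertex belongs to both networks and has the same labeled edges in each. In particular, all its neighbors belong to both.

\emph{Parallel rule.} A term with $m$ collisions and $d$ dead vertices has order $n^{(d-m)/2}$, and $d\le m$. It matters only if every collided vertex is dead. The interior of $\sigma$ is connected. So either nothing collides, or $\sigma$ is matched with a parallel copy of itself in $\tau$. These are the two stated terms.

\emph{Series rule, off the diagonal.} Consider the $(i,j)$ entry of $\sqrt nM_\sigma M_\tau$ for $i\ne j$. Let $o$ be the vertex where the two networks are glued. Let $m$ count the other collisions, including those of $i$ with the interior of $\tau$ and of $j$ with the interior of $\sigma$. The term again has order $n^{(d-m)/2}$, so we look for terms with $d\ge m$.

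Suppose $o$ is not dead. Then every collided vertex is dead. If there were one, a path in $\sigma$ from it to $i$ avoiding $o$ would consist of dead vertices, which is impossible. So $m=0$, and we get $M_{\sigma\circ\tau}$.

Suppose $o$ is dead. Then at most one collided vertex is not dead. On any path from $o$ to $i$ in $\sigma$, the first vertex that is not dead is a collided vertex. So there is exactly one such vertex $w$, and $d=m$. Every $o$--$i$ path in $\sigma$ and every $o$--$j$ path in $\tau$ passes through $w$. Each dead vertex lies on such paths, and is joined to $o$ through dead vertices. Hence $w$ and the dead vertices form a final segment $\alpha$ of $\sigma$, matched isomorphically with an initial segment of $\tau$. There are $|\Aut\alpha|$ matchings and $v(\alpha)+1$ dead vertices, which gives the coefficient $\varsigma_\alpha^2/k$.

\emph{Series rule, on the diagonal.} A term of $(M_\sigma M_\tau)[i,i]$ has order $n^{(d-m-1)/2}$. It matters only if $o$ and all collided vertices are dead. This forces $\tau\cong\sigma^\top$ and contributes $\varsigma_\sigma^2/k$.
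\end{proof}

\subsection{The Entrywise View and the Spectral View}

For a $k\times k$ matrix $\mu$, let $[\mu]$ be the $n\times n$ matrix with entries $\mu_{s(i)s(j)}/\sqrt n$. Consider the span of the $P_s$, the $[\mu]$ and the $M_\tau$, with inner product $\lim_n\frac1n\E\Tr(X^\top Y)$. Let $\cN$ be its Hilbert completion. Each $u\in\cN$ has an orthogonal decomposition
\[
u=u^{\rm d}+u^{\rm m}+u^{\rm b}+u^{\rm c}
\]
into diagonal, mean, brick and chain parts. For random matrices $X_n$ we write $X_n\to u$ if $\limsup_n\frac1n\E\|X_n-A\|_F^2\le\|u-A\|^2$ for every finite combination $A$. Every $u$ is such a limit, and limits preserve inner products.

\paragraph{The entrywise view.}
The parallel rule is the Hermite recurrence. So, up to $O(n^{-1/2})$, the entry $Z_\tau[i,j]$ is a product of Hermite polynomials in $g_{ij}$ and the chain variables $Z_\sigma[i,j]$. All these products are centered. It follows that $g_{ij}$ and the chain variables converge in moments to independent Gaussians.

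Thus the non-diagonal part of $u$ is a family of square-integrable functions $u_{st}$ of these Gaussians, one for each pair of types. The function $u_{st}$ describes $\sqrt n$ times an entry. We write $g$ for the limit of $g_{ij}$, and $u^{\rm d}=\sum_sd_s(u)P_s$. Then
\[
\|u\|^2=\frac1k\sum_sd_s(u)^2+\frac1{k^2}\sum_{s,t}\E u_{st}^2 .
\]
The mean part is $[\E u_{st}]$. The chain part is the projection of each $u_{st}$ onto the \emph{linear} span of the chain variables.

An \emph{entrywise map} takes symmetric matrices $X^1,\dots,X^a$ and Lipschitz functions $\varphi_{st}=\varphi_{ts}$. It returns the matrix with zero diagonal and entries
\[
n^{-1/2}\varphi_{s(i)s(j)}(g_{ij},\sqrt nX^1_{ij},\dots,\sqrt nX^a_{ij}).
\]
If $X^l_n\to u^l$, the output converges to the element with entries $\varphi_{st}(g,u^1_{st},\dots,u^a_{st})$. Indeed, by the Lipschitz property it suffices to treat finite combinations. For these, approximate in Gaussian $L^2$ by polynomials and use convergence in moments.

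\paragraph{The spectral view.}
Let $\cA$ be the span of the $P_s$ and the $M_\tau$. For $A\in\cA$ we have $\|A\|_\op=O(n^{1/2})$ in every $L^p$, by the Frobenius norm. The series rule gives $\|A\|_\op^2\le\|A'\|_\op+\|\mathrm{Err}\|_F$ for some $A'\in\cA$. Iterating this,
\begin{equation}\label{eq:op}
\|A\|_\op=O(n^\delta)\quad\text{in every $L^p$, for every }\delta>0.
\end{equation}
So errors stay negligible under multiplication, and $\cA$ is an algebra in the limit. It is generated by the $P_s$ and the bricks. Another consequence is that
\begin{equation}\label{eq:op2}
X_n\to u\quad\Longrightarrow\quad\E\|X_n-u^{\rm m}\|_\op=o(\sqrt n).
\end{equation}

For a combination $b$ of bricks, let $L_b$ be concatenation with $b$ on the left. We have $\|M_{\sigma\circ\tau}\|^2=k\|M_\sigma\|^2\|M_\tau\|^2$ and $\varsigma_\sigma^2/k=k\|M_\sigma\|^2$. The series rule therefore says that
\begin{equation}\label{eq:fock}
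\text{left multiplication by $b$ equals }L_b+L_{b^\top}^*,\qquad\text{and}\qquad\|L_b\|\le\sqrt k\,\|b\|.
\end{equation}
This is the Fock space model of a semicircular system \cite{VDN92}. By continuity it extends to all $b$ with $b=b^{\rm b}$, which we call \emph{brick elements}. \emph{Chain elements} are defined in the same way.

For a finite set $B$ of symmetric brick elements, let $\cA(B)$ be the closure of the polynomials in $B$ and the $P_s$. By \eqref{eq:fock}, it is the closed span of the $P_s$ and the concatenations of blocks $P_sbP_t$ with $b\in B$.

\begin{lemma}[Positive parts]\label{lem:pos}
If $X_n\to u$ with $X_n$ symmetric, then $(X_n)_+$ converges to an element $u_+$ that depends only on $u$. The map $u\mapsto u_+$ is $1$-Lipschitz. We have $u_+=(u-u^{\rm m})_++(u^{\rm m})_+$, and the first summand has no mean part. If $u\in\cA(B)$, then $u_+\in\cA(B)$.
\end{lemma}
\begin{proof}
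The map $X\mapsto X_+$ is $1$-Lipschitz in Frobenius norm, so we may assume that $u=A+[\mu]$ with $A\in\cA$. Left multiplication by $A$ is bounded, by some $C$. So the spectral distribution of $A$ converges in moments to a measure on $[-C,C]$. If a polynomial $q$ is within $\delta$ of $t\mapsto\max(t,0)$ on $[-C,C]$, then $A_+$ is asymptotically within $\delta$ of $q(A)$. This proves convergence when $\mu=0$. By \eqref{eq:fock}, the bound $C$ is locally uniform in the bricks from which $A$ is built. The approximation therefore passes to polynomials in $B$ and the $P_s$, which proves the last claim.

If $X=P-Q$ with $P,Q\succeq0$, then $\|X_+-P\|_F^2=\langle X_+-P,X_--Q\rangle\le\langle P,Q\rangle$. Take $P=A_++[\mu_+]$ and $Q=A_-+[\mu_-]$. The trace norm of $[\mu]$ is $O(\sqrt n)$, so \eqref{eq:op} gives $\E\langle P,Q\rangle=o(n)$.
\end{proof}

\subsection{Lipschitz Elements}

\begin{definition}
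Let $\cL$ be the set of symmetric elements obtained from diagonal elements by finitely many linear combinations, positive parts and entrywise maps. Let $\cH$ be its closure, and let $\cP=\{u\in\cH:u=u_+\}$.
\end{definition}

Performing the same operations for finite $n$ gives each $u\in\cL$ a \emph{Lipschitz representative} $F_n(g)\to u$. This is a map that commutes with type-preserving permutations and satisfies
\begin{equation}\label{eq:lip}
\|F_n(g)-F_n(g')\|_F\le L|g-g'|/\sqrt n
\end{equation}
for some $L$ independent of $n$.

\begin{lemma}[Chain parts are Lipschitz]\label{lem:proj}
If $u\in\cL$, then $u^{\rm b},u^{\rm c}\in\cL$.
\end{lemma}
\begin{proof}
Follow the construction of $u$. We maintain finite sets $B,C\subseteq\cL$ of brick and chain elements. Every element $w$ constructed so far, and every $w\in B\cup C$, will satisfy two conditions:
\begin{enumerate}
\item[(a)] each $w_{st}$ is a function of $g$ and the $c_{st}$, $c\in C$;
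\item[(b)] $w-w^{\rm m}\in\cA(B)$.
\end{enumerate}
Linear combinations preserve both conditions.

The output $w$ of an entrywise map satisfies (a). The chain variables are jointly Gaussian and independent of $g$, so $w^{\rm c}_{st}$ is a linear combination of the $c_{st}$. Hence $w^{\rm c}$ lies in $\cL\cap\cA(B)$. Then $w^{\rm b}$ lies in $\cL$ and satisfies (a). Adding it to $B$ gives (b).

A positive part $w$ satisfies (b), by Lemma~\ref{lem:pos}. So $w^{\rm b}$ is a linear combination of blocks $P_sbP_t$ with $b\in B$, and the coefficients can be taken symmetric in $s,t$. Hence $w^{\rm b}$ lies in $\cL$ and satisfies (a). Then $w^{\rm c}$ lies in $\cL\cap\cA(B)$. Adding it to $C$ gives (a).

Finally, (a) for $u$ shows as above that $u^{\rm c}\in\cL$, and so $u^{\rm b}\in\cL$.
\end{proof}

We record the properties that we will use.
\begin{enumerate}
\item[(P1)] $\cH$ is closed under the four projections, under positive parts, and under the \emph{reflection} $g\mapsto-g$.
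\item[(P2)] The entries $u_{st}$ of elements of $\cH$ form a closed space that contains $g$ and is closed under Lipschitz functions. So this space is $L^2(\cF_{st})$, for a $\sigma$-algebra $\cF_{st}$ that makes $g$ measurable. Different blocks may be chosen independently, subject to symmetry.
\item[(P3)] $\cP$ consists of the elements of $\cH$ that are limits of positive semidefinite matrices. It is a closed convex cone, invariant under reflection and under conjugation by diagonal elements. It is self-dual in $\cH$, since $\langle u,u_-\rangle=-\|u_-\|^2$ for $u_-=(-u)_+$. Also, $u\in\cP$ if and only if $u-u^{\rm m}\in\cP$ and $(\E u_{st})\succeq0$.
\item[(P4)] If $b\in\cH$ is a brick element, then $2\sqrt k\|b\|I+b\in\cP$, by \eqref{eq:fock}.
\item[(P5)] Let $k=1$, and let $S\in\cH$ be a brick element of norm one. Then $L_S$ is an isometry and $L_S^*I=0$. By \eqref{eq:fock}, the $j$th orthonormal polynomial for the semicircle law $\mu_{\rm sc}$ on $[-2,2]$ maps $S$ to $L_S^jI$. This is a chain element for $j\ge2$. So $f\mapsto f(S)$ is an isometry from $L^2(\mu_{\rm sc})$ into $\cN$. Its image lies in $\cH$, because piecewise linear functions are dense. It maps nonnegative functions into $\cP$, because they are limits of squares of polynomials.
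\end{enumerate}

\section{Rounding to Exact Solutions}\label{sec:round}

A \emph{pattern} is a symmetric family of nonempty closed intervals $\cI_{st}\subseteq\cI'_{st}$ in which every $\cI'_{st}$ is unbounded above. An element $u\in\cH$ \emph{obeys} the pattern if, almost surely, $u_{st}\in\cI_{st}$ on $\{g\le0\}$ and $u_{st}\in\cI'_{st}$ on $\{g>0\}$. For finite $n$, declare each pair of vertices \emph{free} independently with probability $1/2$.

\begin{theorem}[Rounding]\label{thm:round}
For every $k$ and $\eps\in(0,1)$ there is $\delta>0$ with the following property. Let $u\in\cH$ obey a pattern, with $\|u_-\|\le\delta$. Then there is $M$ such that for every $\eta>0$, with probability $1-e^{-\omega(n)}$, there are a set $U$ of at least $(1-\eta)n$ vertices and a matrix $X\succeq0$ on $U$ such that:
\begin{enumerate}
\item[(i)] $X_{ii}=d_{s(i)}(u)+\eps$;
\item[(ii)] for $i\ne j$, the number $\sqrt nX_{ij}$ has absolute value at most $M$, and it lies in $\cI'_{s(i)s(j)}$ if $ij$ is free and in $\cI_{s(i)s(j)}$ otherwise;
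\item[(iii)] if $k=1$, then for all $i\in U$ and all real $t\ge-1$,
\[
\#\{j\in U:ij\text{ is free},\ \sqrt nX_{ij}>t+\eps\}\le\big(\PP(g>0,\ u_{11}>t)+\eta\big)n.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $M_0\ge2$ so that $[-M_0,M_0]$ meets every interval of the pattern, and so that clipping the entries of $u$ to $[-M_0,M_0]$ gives an element $\bar u$ with $\|u-\bar u\|\le\delta$. We will take $M=M_0+1$. Two further parameters $\gamma\ll\xi$ are chosen after $\eta$.

\paragraph{Step 1: Exact feasibility in the limit.}
Take $u'\in\cL$ within $\xi$ of $u$. Let $\Pi_{st}$ and $\Pi'_{st}$ be the nearest-point maps onto $\cI_{st}\cap[-M_0,M_0]$ and $\cI'_{st}\cap[-M_0,M_0]$. Let $\varphi:\R\to[0,1]$ be Lipschitz, equal to $0$ on $(-\infty,\xi]$ and to $1$ on $[2\xi,\infty)$. Define $v\in\cL$ by $v^{\rm d}=u^{\rm d}$ and
\[
v_{st}=(1-\varphi(g))\,\Pi_{st}(u'_{st})+\varphi(g)\,\Pi'_{st}(u'_{st}).
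\]
As $\xi\to0$ we have $v\to\bar u$. So $\|v_-\|\le3\delta$ for small $\xi$.

We now cancel the chain part $c$ of $v_-$, which lies in $\cL$ by Lemma~\ref{lem:proj}. Each $c_{st}$ is a Gaussian with standard deviation $\varsigma_{st}\le3k\delta$. Fix a bounded Lipschitz $\chi\ge0$, supported on $[1,\infty)$, with $\E\chi(g)=1$. Fix an odd Lipschitz $\psi$ with $|\psi|\le2$ and $\E[g\psi(g)]=1$. Define $\theta\in\cL$ by
\[
\theta_{st}=\chi(g)\big(\varsigma_{st}\,\psi(c_{st}/\varsigma_{st})+6k\delta(1+\one_{s=t})\big),
\]
omitting the first summand if $\varsigma_{st}=0$. Then $0\le\theta_{st}\le O_k(\delta)$ pointwise.

The chain part of $\theta$ is exactly $c$. Its mean matrix is $6k\delta(J+I)$. This dominates the mean matrix of $v_-$, whose norm is at most $3k\delta$. So $\theta-v_-$ is the sum of a positive semidefinite mean part, a diagonal part of norm $O_k(\delta)$, and a brick part of norm $O_k(\delta)$. For small $\delta$, (P4) gives $\theta-v_-+\frac\eps4I\in\cP$, and also $\theta_{st}\le\eps/4$. Adding $v_+$, we get
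\[
w:=v+\theta+\tfrac\eps4I\in\cL\cap\cP.
\]
Let $F=F_n(g)$ be the Lipschitz representative of $w$ given by the formulas above. Its diagonal is $d_{s(i)}(u)+\eps/4$. The number $\sqrt nF_{ij}$ always lies in $\cI'_{s(i)s(j)}$, and it lies in $\cI_{s(i)s(j)}$ when $g_{ij}\le\xi$.

\paragraph{Step 2: Dominating the negative part.}
Let $N=F_-$. It satisfies \eqref{eq:lip}, and $\E\|N\|_F^2=o(n)$ because $w\in\cP$. Write the off-diagonal part of $\sqrt nN$ as $N^0+N^1$, where $N^0$ is obtained by clipping each entry to $[-\gamma,\gamma]$. By permutation symmetry, $\E(\sqrt nN_{ij})^2=o(1)$ uniformly in $i\ne j$. So $|\E N^1_{ij}|\le\gamma$ for large $n$.

Fix $p,q\in\{\pm1\}^n$ and put $f(g)=p^\top N^1q$. At most $n\|N\|_F^2/\gamma^2$ entries of $\sqrt nN$ have absolute value at least $\gamma$. The other entries of $N^1$ vanish near $g$. Hence $|\nabla f|^2\le L^2n\|N\|_F^2/\gamma^2$ almost everywhere. We use the Maurey--Pisier inequality \cite{Pis86},
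\[
\E e^{\lambda(f-\E f)}\le\E e^{\pi^2\lambda^2|\nabla f|^2/8},
\]
with $\lambda=A/\sqrt n$ for an arbitrary constant $A$. The right side is at most $\E e^{C\|N\|_F^2}$, with $C$ independent of $n$. This is $e^{o(n)}$ by Gaussian concentration, since $\|N\|_F$ is $(L/\sqrt n)$-Lipschitz and has mean $o(\sqrt n)$. Therefore $\PP(f-\E f>\gamma n^{3/2})\le e^{-A\gamma n+o(n)}$.

Take a union bound over $p$ and $q$. With probability $1-e^{-\omega(n)}$, the matrix $E=(N^1-\E N^1)/\sqrt n$ has $\ell_\infty\to\ell_1$ norm at most $\gamma n$. Grothendieck's inequality then gives $\langle E,Y\rangle\le2\gamma n$ for all $Y\succeq0$ with $Y_{ii}\le1$. By semidefinite duality, there is a diagonal $D\succeq0$ with $E\preceq D$ and $\Tr D\le2\gamma n$. By Gaussian concentration we may also assume $\Tr N\le\sqrt n\|N\|_F\le\gamma n$.

Put $B_{ij}=N^0_{ij}+\E N^1_{ij}+2\gamma\in[0,4\gamma]$ for $i\ne j$, and $B_{ii}=0$. Since $J\succeq0$,
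\begin{equation}\label{eq:dom}
N\preceq\diag(N)+D+(B+2\gamma I)/\sqrt n.
\end{equation}

\paragraph{Step 3: Sprinkling.}
Let $\zeta_{ij}$ be Bernoulli variables with mean $\beta$, independent of each other and of $g$, where $(1-\beta)\PP(g\le\xi)=1/2$. Declare $ij$ free if $g_{ij}>\xi$ or $\zeta_{ij}=1$. This gives the free pairs the correct law.

Put $B'_{ij}=B_{ij}$ if $g_{ij}>\xi$, and $B'_{ij}=B_{ij}\zeta_{ij}/\beta$ otherwise. Then $B'$ is supported on free pairs, and $0\le B'_{ij}\le4\gamma/\beta\le\eps/4$. Given $g$, the entries of $B'-B$ are independent, centered, and bounded by $4\gamma/\beta$. By Hoeffding's inequality and a net, $\|B'-B\|_\op\le\eps\sqrt n/8$ except with probability $2\cdot9^n\exp(-c\eps^2\beta^2n/\gamma^2)$. For any given $A$, this is below $e^{-An}$ once $\gamma$ is small. As $F+N\succeq0$, \eqref{eq:dom} gives
\[
F+B'/\sqrt n+\diag(N)+D+\tfrac\eps4I\succeq0.
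\]
Delete the vertices with $N_{ii}+D_{ii}>\eps/2$. There are at most $6\gamma n/\eps\le\eta n/2$ of them. Raising the remaining diagonal entries gives a matrix $X$ that satisfies (i) and (ii).

\paragraph{Step 4: The rows.}
Let $k=1$, and let $\hat v_{ij}$ be $\sqrt n$ times an entry of the representative of $v$. Then $\sqrt nX_{ij}\le\hat v_{ij}+\eps/2$. So an index $j$ counted in (iii) has $\zeta_{ij}=1$, or else $g_{ij}>\xi$ and $\hat v_{ij}>t+\eps/2$.

For small $\xi$ we have $\beta\le\eta/8$. By Hoeffding's inequality and a union bound over sets of rows, all but $\eta n/4$ rows of $\zeta$ have sum at most $\eta n/4$, with probability $1-e^{-\Omega(n^2)}$.

For the other indices, round $t$ up to a multiple $t'$ of $\eps/8$. Only the finitely many values $t'\le M_0$ matter. Take a Lipschitz function $\phi(g,v)\in[0,1]$ that equals $1$ on $\{g\ge\xi,\ v\ge t'+3\eps/8\}$ and vanishes outside $\{g>0,\ v>t'+\eps/4\}$. For small $\xi$,
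\[
\E\phi(g,v_{11})\le\PP(g>0,\ \bar u_{11}>t')+\PP(|v_{11}-\bar u_{11}|>\eps/4)\le\PP(g>0,\ u_{11}>t)+\eta/4.
\]
Let $\Phi$ be the output of the entrywise map $\phi$. The root mean square over $i$ of $\frac1n\sum_j\phi(g_{ij},\hat v_{ij})-\E\phi$ equals $|(\Phi-[\E\phi])\one|/n$. It has expectation $o(1)$ by \eqref{eq:op2}, and it is $O(1/n)$-Lipschitz in $g$. So it is below any fixed positive constant with probability $1-e^{-\Omega(n^2)}$. Hence all but $\eta n/4$ rows have average at most $\E\phi+\eta/4$, for every $t'$. Deleting both sets of exceptional rows gives (iii).
\end{proof}

\section{Analysis of the First Round}\label{sec:first}

For $a,c\in\R^n_+$ define the normalized gauge and support function
\[
\|a\|_G=\min\{\lambda:a\in\lambda\sqrt n\,K_1(G)\},\qquad h_G(c)=n^{-1/2}\max_{x\in K_1(G)}\langle c,x\rangle .
\]
Both are monotone and sublinear. On the event of Lemma~\ref{lem:small}, both are at most $\Delta(\eta)$ at $\one_T$ whenever $|T|\le\eta n$. We regard $a\in\R^k_+$ as a random variable, by choosing a uniform coordinate. We also regard it as a vector in $\R^n$ that is constant on each type.

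\subsection{The Limiting Program and Its Dual}

\begin{definition}
Let $\fB_k$ be the set of $a\in\R^k_+$ for which some $y\in\cH$ with zero diagonal satisfies
\begin{equation}\label{eq:first}
\diag(a)+y-[aa^\top]\in\cP,\qquad y_{st}=0\text{ on }\{g\le0\}.
\end{equation}
In the standard case we also require $y_{st}\ge0$. Put $h_k(c)=\sup_{a\in\fB_k}\E[ac]$.
\end{definition}

The set $\fB_k$ is convex, because $a\mapsto aa^\top$ is matrix convex. It is down-closed: conjugate by a diagonal element with entries in $[0,1]$, and then increase the diagonal.

It also lies in the unit ball. Let $u$ be the element in \eqref{eq:first}, and let $u',y'$ be the reflections of $u,y$. Then $y_{st}y'_{st}=0$, and both $y$ and $y'$ have a mean matrix $\mu\succeq aa^\top$. Hence
\[
0\le\langle u,u'\rangle=\E a^2+k^{-2}(|a|^4-2a^\top\mu a)\le\E a^2-(\E a^2)^2.
\]
So $\E a^2\le1$, and $h_k(c)\le\|c\|_2:=(\E c^2)^{1/2}$.

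\begin{lemma}[Dual solutions]\label{lem:dual}
Let $c\in\R^k_+$ and $\lambda>h_k(c)$. Let $\cK$ be the set of $z\in\cH$ with $d_s(z)=\lambda c_s$ and $z_{st}\le-c_sc_t$ on $\{g>0\}$. In the theta case, require equality in the last condition. Then $\cK$ is at distance zero from $\cP$.
\end{lemma}
\begin{proof}
Suppose not. By separation and self-duality, there is $w=\diag(\alpha)+y\in\cP$, with $y$ of zero diagonal, such that $\sup_{z\in\cK}\langle w,z\rangle<0$. The supremum is finite, so (P2) shows that $y=0$ on $\{g\le0\}$, and that $y\ge0$ in the standard case. Let $\mu\succeq0$ be the mean matrix of $y$. Testing with $z_{st}=-c_sc_t$ gives
\[
k\lambda\sum_sc_s\alpha_s<c^\top\mu c.
\]
We may increase $\alpha$ slightly to make it positive.

Put $m=\mu c/\sqrt{c^\top\mu c}$. Then $mm^\top\preceq\mu$, so $\diag(\alpha)+y-[mm^\top]\in\cP$. In the standard case $m\ge0$. Conjugating by $\diag(m_s/\alpha_s)$ shows that $a=(m_s^2/\alpha_s)_s$ lies in $\fB_k$. By Cauchy--Schwarz,
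\[
c^\top\mu c=\Big(\sum_sc_sm_s\Big)^2\le\Big(\sum_sc_sa_s\Big)\Big(\sum_sc_s\alpha_s\Big).
\]
So $\E[ac]>\lambda$, a contradiction.
\end{proof}

\begin{proposition}[Weights that are constant on types]\label{prop:step}
Fix $a\in\overline{\fB_k}$, $c\in\R^k_+$ and $\eps,\eta>0$. With probability $1-e^{-\omega(n)}$ there is a set $U$ of at least $(1-\eta)n$ vertices with $\|a\one_U\|_G\le1+\eps$ and $h_G(c\one_U)\le h_k(c)+\eps$.
\end{proposition}
\begin{proof}
We find a set $U$ for each inequality, and intersect the two.

\emph{The gauge.} Since $\fB_k$ is down-closed, we may shrink $a$ slightly and assume $a\in\fB_k$. Apply Theorem~\ref{thm:round} to the element in \eqref{eq:first}, with a small parameter $\eps'$ and with the non-edges as the free pairs. Take $\cI_{st}=\{-a_sa_t\}$. Take $\cI'_{st}=[-a_sa_t,\infty)$ in the standard case, and $\cI'_{st}=\R$ in the theta case. Ignore the types with $a_s=0$. On $U$ put
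\[
x=\frac a{(1+\eps)\sqrt n},\qquad Y=xx^\top+\frac X{(1+\eps)^2\sqrt n}+D,
\]
where the diagonal matrix $D$ makes $\diag Y=x$. For small $\eps'$ and large $n$ we have $D\succeq0$. The matrix $Y$ vanishes on edges, so $x\in\Th(G)$.

In the standard case, also $0\le Y_{ij}\le O(1/n)$ for $i\ne j$. So all coordinates of $Ye_i/x_i$ and of $(x-Ye_i)/(1-x_i)$ lie in $[0,1/2]$, with one exception. The first vector equals $1$ at $i$, and it vanishes on the neighbors of $i$. Both vectors therefore lie in $\FR(G)$.

\emph{The support function.} Take $\lambda=h_k(c)+\eps/2$. Apply Theorem~\ref{thm:round} to the reflection of an element of $\cK$ that is close enough to $\cP$. This time the edges are the free pairs, and $\cI'_{st}=\R$. Ignore the types with $c_s=0$. The matrix $W=\sqrt nX+cc^\top$ satisfies $W\succeq cc^\top$. For small $\eps'$ and large $n$ it has $W_{ii}\le(\lambda+\eps/2)\sqrt n\,c_i$. On non-edges it is nonpositive, and in the theta case it is zero. So for $x\in K_1(G)$ supported on $U$, with witness $Y$,
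\[
\langle c,x\rangle^2\le\langle W,Y\rangle\le(\lambda+\eps/2)\sqrt n\,\langle c,x\rangle.\qedhere
\]
\end{proof}

\subsection{The Limiting Body}

Proposition~\ref{prop:step} and Lemma~\ref{lem:small} show that $h_G(c)\to h_k(c)$ in probability. So $h_k(c)$ depends only on the law of $c$, and not on $k$. It is monotone, sublinear, and at most $\|c\|_2$, so it is $1$-Lipschitz in $L^2$. It therefore extends to a functional $h$ on all nonnegative square-integrable random variables. The extension depends only on the law, and has the same properties.

\begin{definition}[The limiting body]
Let $\fB$ be the class of nonnegative square-integrable random variables $y$ such that $\E[yc]\le h(c)$ for every $c\ge0$ and every coupling of $y$ with $c$.
\end{definition}

We use four properties of $\fB$.
\begin{enumerate}
\item[(B1)] On any probability space, $\fB$ is convex, closed and down-closed. Taking $c=y$ shows that $\|y\|_2\le1$ on $\fB$. Taking $c$ independent of $y$ shows that the constant $\E y$ lies in $\fB$ whenever $y$ does.
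\item[(B2)] If $a\in\R^k_+$ lies in $\fB$, then $a\in\overline{\fB_k}$. This follows by separation, as $\overline{\fB_k}$ is convex and down-closed.
\item[(B3)] On an atomless probability space, $\max_{y\in\fB}\E[yc]=h(c)$ for $c\ge0$. Indeed, Hahn--Banach gives $y\ge0$ with $\E[yc]=h(c)$ and $\E[yc']\le h(c')$ for all $c'\ge0$ on that space. The best coupling of $y$ with any given law is the monotone one, and it can be realized on that space. So $y\in\fB$.
\item[(B4)] In the theta case, $h(c)=\|c\|_2$ and $\fB=\{y\ge0:\|y\|_2\le1\}$. Indeed, $G$ and $\overline G$ have the same law, so Fact~\ref{fact}(4) gives $h(c)^2\ge\|c\|_2^2$.
\end{enumerate}

\begin{proposition}[All weights at once]\label{prop:unif}
There is an absolute constant $C_1$ with the following property. For all $M$ and $\eps\in(0,1)$ there is $\eta>0$ such that, with probability $1-e^{-\Omega(n)}$, the following holds. Whenever $a\in[0,M]^n$ and a random variable $y\ge0$ satisfy
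\begin{equation}\label{eq:tail}
\#\{j:a_j>t+\eps\}\le(\PP(y>t)+\eta)n\quad\text{for all }t\ge0,
\end{equation}
we have $h_G(a)\le h(y)+C_1\eps$. If moreover $y\in\fB$, then $\|a\|_G\le1+C_1\eps$.
\end{proposition}
\begin{proof}
Choose $k$ with $M\Delta(4/k)\le\eps$, and put $\eta=1/k$. We may assume that $k$ divides $n$, by adding fewer than $k$ random vertices of weight zero.

There are finitely many vectors in $(\eps\mathbb Z\cap[0,M])^k$, and at most $k^n$ ways to split the vertices into types. So, with probability $1-e^{-\omega(n)}$, Proposition~\ref{prop:step} holds for all of these choices at once. Assume also the events of Lemma~\ref{lem:small} for $4/k$ and for $1$.

Replace the $n/k$ largest coordinates of $a$ by zero, and replace each other $a_j$ by $\max(a_j-\eps,0)$. By \eqref{eq:tail}, the empirical law of the resulting vector $a'$ is stochastically dominated by $y$. Sort $a'$ in decreasing order and cut it into $k$ equal blocks. Let $b_s$ be the smallest value in block $s$, rounded down to a multiple of $\eps$. Then $b$ is also stochastically dominated by $y$. So $h_k(b)\le h(y)$, and $b\in\overline{\fB_k}$ if $y\in\fB$.

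Give block $s+1$ the type $s$, cyclically. Then $a'\le b+\eps\one$ outside the first block. Let $U$ be the set from Proposition~\ref{prop:step} for $b$ and these types. We obtain
\[
a\le b\one_U+2\eps\one+M\one_T,\qquad|T|\le3n/k.
\]
Both conclusions follow from monotonicity, sublinearity and Lemma~\ref{lem:small}.
\end{proof}

\section{Analysis of the Second Round}\label{sec:second}

In this section $k=1$. We identify an element of $\cH$ with zero diagonal with its entry in $L^2(\cF)$, where $\cF=\cF_{11}$. In particular, a constant denotes a mean element.

\subsection{The Limiting Program and Its Scalar Form}

Let $\fD$ be a class of nonnegative random variables, defined by a condition on the law. Assume that it contains $0$ and is convex, closed and bounded in $L^2$. Put $\cY=\{y\in L^2(\cF)\cap\fD:y=0\text{ on }\{g\le0\}\}$, and define
\begin{equation}\label{eq:Lambda}
\Lambda(\fD)=\max\{\E y:y\in\cY,\ I+y-\E y\in\cP\}.
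\end{equation}
We will show that $\kappa$ and $\kappa_\vartheta$ equal $2\Lambda(\fB)$ in the respective cases.

By (P3), the infimum of $d+\E[zy]$ over all $dI+z\in\cP$ with $\E z=0$ is $0$ if $I+y-\E y\in\cP$, and is $-\infty$ otherwise. The set $\cY$ is convex and weakly compact. So the minimax theorem gives
\begin{equation}\label{eq:minimax}
\Lambda(\fD)=\inf_{dI+z\in\cP,\ \E z=0}\Big(d+\max_{y\in\cY}\E[y(1+z)]\Big).
\end{equation}
For $\fD=\fB$, the inner maximum is $h(\max(1+z,0)\one_{g>0})$, by (B1) and (B3).

For a semicircular random variable $S\sim\mu_{\rm sc}$ and $\ell\ge0$, put
\[
\Psi(\ell)=\min\{\E f(S)^2-1-\ell^2:f\ge0,\ \E f(S)=1,\ \E[Sf(S)]=\ell\},
\]
with $\Psi(\ell)=\infty$ if there is no such $f$. This is the least squared norm of the nonlinear part of such an $f$. Mixing $f$ with the constant $1$ shows that $\Psi$ is nondecreasing.

\begin{lemma}[Scalar formula]\label{lem:scalar}
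Let $\chi$ be a fair bit, and let $T$ be an independent standard Gaussian. Then $\Lambda(\fD)$ is the maximum of $\E y$ over all $y\in\fD$, jointly distributed with $(\chi,T)$, such that $y=0$ when $\chi=0$ and
\begin{equation}\label{eq:scalar}
\nu:=\E[yT]\ge0,\qquad\Psi(\ell)\le\nu^2,\qquad\text{where }\ell^2=\Var y-\nu^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $y$ be feasible in \eqref{eq:Lambda}. Write $y-\E y=\ell S+\nu T$, where $\ell,\nu\ge0$, and $S$ and $T$ are brick and chain elements of $\cH$ of norm one. Entrywise, $T$ is a standard Gaussian independent of $\chi=\one_{g>0}$, and $\nu=\E[yT]$.

Let $f(S)$ be the orthogonal projection of $u=I+\ell S+\nu T$ onto the functions of $S$, in the sense of (P5). For every $\phi\ge0$ we have $\langle f(S),\phi(S)\rangle=\langle u,\phi(S)\rangle\ge0$. So $f\ge0$. The constant and linear coefficients of $f$ are $1$ and $\ell$. Its nonlinear part is a projection of $\nu T$, so it has norm at most $\nu$. This proves \eqref{eq:scalar}.

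Conversely, let $(\chi,T,y)$ satisfy \eqref{eq:scalar}, and let $f$ attain $\Psi(\ell)$. Take any $dI+z\in\cP$ with $\E z=0$. Write $z=-\alpha S+\beta T'$, where $\alpha,\beta\ge0$, and $S$ and $T'$ are brick and chain elements of $\cH$ of norm one. Since $f(S)\in\cP$,
\[
0\le\langle dI+z,f(S)\rangle\le d-\alpha\ell+\beta\nu.
\]
The variable $|g|$ is atomless and independent of $(\one_{g>0},T')$. So there is a function $y'$ of $(g,T')$ such that $(\one_{g>0},T',y')$ has the law of $(\chi,T,y)$. Then $y'\in\cY$. Its chain part is $\nu T'$, and its brick part has norm $\ell$. Hence $\E[zy']\ge\beta\nu-\alpha\ell\ge-d$. So every term of the infimum in \eqref{eq:minimax} is at least $\E y$.
\end{proof}

\subsection{The Value for Finite \texorpdfstring{$n$}{n}}

Write $\Lambda=\Lambda(\fB)$. A feasible $y$ has $\|y\|_2\le1$ and vanishes with probability at least $1/2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:half}
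\Lambda\le1/\sqrt2.
\end{equation}
Appendix~\ref{app} shows that $\Lambda>0.68$.

\begin{theorem}[The second round]\label{thm:two}
Fix $\eps_0\in(0,1)$. With probability $1-e^{-\Omega(n)}$,
\[
(1-\eps_0)\frac\Lambda{\sqrt n}\one\in K_2(G)\qquad\text{and}\qquad\val_2(G)\le(1+\eps_0)\Lambda\sqrt n.
\]
\end{theorem}
\begin{proof}
Let $\eps$ be small compared with $\eps_0$. In both parts we apply Theorem~\ref{thm:round} with the non-edges as the free pairs. It supplies a bound $M$. We then choose $\eta$ small enough for Proposition~\ref{prop:unif} with the bound $M+1$, and so that $\Delta(\eta)\le\eps$.

\paragraph{Upper bound.}
By \eqref{eq:minimax} there is $dI+z\in\cP$ such that $c=\max(1+z,0)\one_{g>0}$ satisfies $d+h(c)\le\Lambda+\eps$. Round this element with $\cI=\cI'=\R$, obtaining $U$ and $X$. For $i\in U$, define a vector $c^i$ by $c^i_j=\max(1+\sqrt nX_{ij},0)$ if $j\in U$ and $ij$ is a non-edge, and $c^i_j=0$ otherwise. By (iii), the pair $(c^i,c)$ satisfies \eqref{eq:tail}. So $h_G(c^i)\le h(c)+C_1\eps$.

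Let $x\in K_2(G)$ be supported on $U$, with witness $Y$. The matrix $Y$ is positive semidefinite and entrywise nonnegative, and it vanishes on edges. Also $Ye_i\in x_iK_1(G)$. Therefore
\begin{align*}
x(U)^2\le\langle J+\sqrt nX,Y\rangle&\le\sum_{i\in U}\Big(x_i\big(1+(d+\eps)\sqrt n\big)+\langle c^i,Ye_i\rangle\Big)\\
&\le x(U)\Big(1+\big(d+\eps+h(c)+C_1\eps\big)\sqrt n\Big).
\end{align*}
For a general $x\in K_2(G)$, the restriction to $U$ is again in $K_2(G)$. The remaining vertices contribute at most $\eps\sqrt n$, by Lemma~\ref{lem:small}. So $\val_2(G)\le(\Lambda+O(\eps))\sqrt n$.

\paragraph{Lower bound.}
Let $y$ be optimal in \eqref{eq:Lambda}. Round $I+y-\Lambda$ with $\cI=\{-\Lambda\}$ and $\cI'=[-\Lambda,\infty)$, obtaining $U$ and $X$. For $i\in U$, put $y^i_j=\Lambda+\sqrt nX_{ij}$ if $j\in U\setminus\{i\}$, and $y^i_j=0$ otherwise. The vector $y^i$ lies in $[0,M+1]^n$ and vanishes on the neighbors of $i$. By (iii), the pair $(y^i,y)$ satisfies \eqref{eq:tail}. So $\|y^i\|_G\le1+C_1\eps$. Likewise $\|\Lambda\one\|_G\le1+C_1\eps$, because the constant $\Lambda$ lies in $\fB$.

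Put $\lambda=1/(1+(C_1+2)\eps)$ and $\rho=\lambda\Lambda/\sqrt n$. Let $x=\rho\one_U$. On $U\times U$ let $Y_{ii}=\rho$ and $Y_{ij}=\rho\lambda y^i_j/\sqrt n$. For large $n$, the conditions \eqref{eq:LS} hold with $K=K_1(G)$:
\begin{itemize}
\item $Y-xx^\top=\rho\big(\lambda X+(1-\rho-\lambda(1+\eps))I\big)\succeq0$;
\item $Ye_i/\rho=e_i+\lambda y^i/\sqrt n\in K_1(G)$ for $i\in U$, by Fact~\ref{fact}(3);
\item $0\le x-Ye_i\le\rho\one$, and $\frac\rho{1-\rho}\one\in K_1(G)$.
\end{itemize}
So $\rho\one_U\in K_2(G)$. Lemma~\ref{lem:small} gives $\one_{[n]\setminus U}/(\eps\sqrt n)\in K_2(G)$. A convex combination of these two vectors is $(1/\rho+\eps\sqrt n)^{-1}\one$, which equals $(1-O(\eps))\Lambda\one/\sqrt n$.
\end{proof}

\section{Higher Rounds and Proof of the Main Theorems}\label{sec:final}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:theta}]
Fix a small $\eps>0$. Let $S$ be a set of $j\le r-2$ vertices, and let $n_S$ be the order of $G_S$. Given the pairs that meet $S$, the graph $G_S$ is uniformly random. So the following three statements hold with probability $1-e^{-\Omega(n/2^r)}$:
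\begin{enumerate}
\item $n_S=(1\pm\eps)n/2^j$;
\item $\|\Xi_{V(G_S)}\|_\op\le(2+\eps)\sqrt{n_S}$;
\item the conclusion of Theorem~\ref{thm:two} holds for $G_S$, with $\eps_0=\eps$.
\end{enumerate}
The first is Chernoff's bound. The second combines the F\"uredi--Koml\'os bound \cite{FK81} with the concentration of the extreme eigenvalues \cite{AKV02}. There are $e^{O(\log^2n)}$ sets $S$, and $n/2^r\gg\log^2n$. So with high probability all three statements hold for every $S$.

\paragraph{Upper bound.}
Let $H$ be any graph, and let $x\in K_l(H)$ with $l\ge2$ and witness $Y$. If $x_i>0$, the vector $Ye_i/x_i\in K_{l-1}(H)$ equals $1$ at $i$ and vanishes on the neighbors of $i$. Since $(\sum_ix_i)^2\le\sum_{i,j}Y_{ij}$, we get $\val_l(H)\le1+\max_i\val_{l-1}(H_{\{i\}})$. Iterating this,
\[
\val_r(G)\le r-2+\max_{|S|=r-2}\val_2(G_S)\le(1+O(\eps))\,2\Lambda\sqrt{n/2^r}.
\]
Here we used $r=O(\log n)=o(\sqrt{n/2^r})$.

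\paragraph{Lower bound.}
Put
\[
\rho(l,j)=(1-2\eps)\,\Lambda\,2^{(j-l+2)/2}/\sqrt n.
\]
We show by induction on $l\ge2$ that $\rho(l,|S|)\one\in K_l(G_S)$ whenever $|S|\le r-l$. The case $l=2$ follows from statements 1 and 3.

Let $l\ge3$, $j=|S|$ and $\rho=\rho(l,j)=o(1)$. We check the hypotheses of Lemma~\ref{lem:flat} in $G_S$. We have $2\rho=\rho(l-1,j+1)$ and $\rho/(1-\rho)\le\sqrt2\rho=\rho(l-1,j)$. So the two membership conditions hold by induction. By \eqref{eq:half} and statements 1 and 2,
\[
\rho\,\|\Xi_{V(G_S)}\|_\op\le(1-2\eps)\cdot\frac1{\sqrt2}\cdot2^{(2-l)/2}\cdot(2+\eps)\sqrt{1+\eps}\le1-\eps.
\]
This completes the induction. Taking $l=r$ and $S=\emptyset$ gives $\val_r(G)\ge(1-2\eps)\,2\Lambda\sqrt{n/2^r}$.

Both theorems follow, with $\kappa$ and $\kappa_\vartheta$ equal to $2\Lambda(\fB)$ in the respective cases. The numerical claims are proved in Appendix~\ref{app}.
\end{proof}

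\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Apply Proposition~\ref{prop:unif} in the theta case, with $\eps/C_1$ in place of $\eps$, and with $y$ a uniformly random coordinate of $c$. By (B4), $\vartheta(G,c)\le|c|+\eps\sqrt n$ for all $c\in[0,M]^n$. The same holds for $\overline G$. Fact~\ref{fact}(4) then gives $\vartheta(G,c)\ge|c|^2/(|c|+\eps\sqrt n)\ge|c|-\eps\sqrt n$.
\end{proof}

\appendix
\section{Deferred Details for the Constants}\label{app}

\subsection{Evaluating \texorpdfstring{$\Psi$}{Psi}}
For $|t|<2$ put $\phi=\arccos(-t/2)$. The moments $p_j=\E[S^j\one_{S>-t}]$ of the semicircle law are
\[
p_0=\frac{\phi-\sin\phi\cos\phi}\pi,\qquad p_1=\frac{4\sin^3\phi}{3\pi},\qquad p_2=\frac{\phi-\frac14\sin4\phi}\pi.
\]
Let $m_t=p_1+tp_0$ and $f_t(S)=\max(S+t,0)/m_t$. Then
\[
\E f_t=1,\qquad\ell_t:=\E[Sf_t]=\frac{p_2+tp_1}{m_t},\qquad\E f_t^2=\frac{\ell_t+t}{m_t}.
\]
For any $f\ge0$ with $\E f=1$ and $\E[Sf]=\ell$,
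\begin{equation}\label{eq:tangent}
\E f^2\ge\E f_t^2+2\E[f_t(f-f_t)]\ge\E f_t^2+\frac2{m_t}(\ell-\ell_t).
\end{equation}
In particular $\Psi(\ell_t)=(\ell_t+t)/m_t-1-\ell_t^2$. We need three values.
\begin{center}
\begin{tabular}{cccc}
\toprule
$t$&$m_t$&$\ell_t^2$&$\Psi(\ell_t)$\\
\midrule
$0.10$&$0.47600$&$1.29837$&$0.30551$\\
$1.27$&$1.30710$&$0.51418$&$0.006034$\\
$1.30$&$1.333460$&$0.5001039$&$0.0051381$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{The Theta Case}
Let $y$ be feasible in Lemma~\ref{lem:scalar}, with $\|y\|_2\le1$. Bessel's inequality for $\sqrt2\chi$ and $\sqrt2\chi T$ gives $\E y^2\ge2(\E y)^2+2\nu^2$. Hence $(\E y)^2+\nu^2\le\min(\ell^2,1/2)$, and so
\[
(\E y)^2\le\min(\ell^2,1/2)-\Psi(\ell).
\]
For $\ell\le1/2$ this is at most $1/4$. For $1/2\le\ell\le1/\sqrt2$, apply \eqref{eq:tangent} with $t=1.3$. It bounds the right side by $2\ell^2+1-\E f_t^2-\frac2{m_t}(\ell-\ell_t)$. This expression increases with $\ell$, and it is below $0.49487$ at $\ell=1/\sqrt2$. Larger $\ell$ give no more, since $\Psi$ is nondecreasing. So $\kappa_\vartheta<1.40695$.

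Conversely, take $y=2\chi\max(0.70346+0.0717\,T,0)$. The truncation occurs only for $T<-9.8$, and it changes each quantity below by less than $10^{-9}$. We have
\[
\E y\ge0.70346,\qquad\E y^2<1,\qquad\ell^2<0.5,\qquad\nu^2>0.00514.
\]
The third row of the table gives \eqref{eq:scalar}. So $\kappa_\vartheta\ge1.40692$.

\subsection{The Standard Case}
Since $N_+(\FR(G))\subseteq\Th(G)$, we have $\kappa\le\kappa_\vartheta<1.407$. The lower bound takes three steps.

First, let $\fD$ be the nonnegative part of the ball of radius $2$ in $L^2$, and take $y=1.16\,\chi\max(1.69+T,0)$. Then
\[
\E y>0.991,\qquad\E y^2<2.6,\qquad\ell^2<1.297,\qquad\nu^2>0.306.
\]
The first row of the table gives \eqref{eq:scalar}, so $\Lambda(\fD)>0.991$. Let $y'$ be optimal in \eqref{eq:Lambda}, and put $a=\E y'$. Multiplying $I+y'-a$ by $a$ gives \eqref{eq:first}. Hence $0.991\in\fB_1$.

Second, $a\one_A\in\fB$ whenever $a\sqrt{\PP(A)}\le0.991$. To see this, fix a set of $pn$ vertices. Apply Proposition~\ref{prop:step} and Lemma~\ref{lem:small} to the subgraph that it induces. With high probability, the vector equal to $(0.991-o(1))/\sqrt{pn}$ on this set lies in $K_1(G)$. So $h(c)\ge0.991\,\E[c\one_A]/\sqrt{\PP(A)}$ whenever $c$ is constant on types and $A$ is a union of types. By continuity, this holds for all $c\ge0$ and all events $A$.

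Third, take $y=1.44\,\chi\one_{T>-1.6}$. Its support has probability $0.47260$ to five places, and $1.44\sqrt{0.47261}<0.991$. So $y\in\fB$. We have
\[
\E y>0.6805,\qquad\ell^2<0.511,\qquad\nu^2>0.00637.
\]
The second row of the table gives \eqref{eq:scalar}. Therefore $\kappa>1.361$.

\begin{thebibliography}{XFQT26}
\bibitem[AMP16]{AMP16} K.~Ahn, D.~Medarametla and A.~Potechin. Graph matrices: norm bounds and applications. arXiv:1604.03423.
\bibitem[AKV02]{AKV02} N.~Alon, M.~Krivelevich and V.~Vu. On the concentration of eigenvalues of random symmetric matrices. \emph{Israel J. Math.} 131 (2002).
\bibitem[BHK+19]{BHK19} B.~Barak, S.~Hopkins, J.~Kelner, P.~Kothari, A.~Moitra and A.~Potechin. A nearly tight sum-of-squares lower bound for the planted clique problem. \emph{SIAM J. Comput.} 48 (2019).
\bibitem[CPTX26]{CPTX26} S.~de la Cerda, A.~Potechin, M.~Tulsiani and J.~Xu. Sharp phase transition for ellipsoid fitting. arXiv:2608.12415.
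\bibitem[FK03]{FK03} U.~Feige and R.~Krauthgamer. The probable value of the Lov\'asz--Schrijver relaxations for maximum independent set. \emph{SIAM J. Comput.} 32 (2003).
\bibitem[FK81]{FK81} Z.~F\"uredi and J.~Koml\'os. The eigenvalues of random symmetric matrices. \emph{Combinatorica} 1 (1981).
\bibitem[GLS88]{GLS88} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem[GV16]{GV16} O.~Gu\'edon and R.~Vershynin. Community detection in sparse networks via Grothendieck's inequality. \emph{Probab. Theory Related Fields} 165 (2016).
\bibitem[JP24]{JP24} C.~Jones and L.~Pesenti. Fourier analysis of iterative algorithms. arXiv:2404.07881.
\bibitem[Juh82]{Juh82} F.~Juh\'asz. The asymptotic behaviour of Lov\'asz' $\vartheta$ function for random graphs. \emph{Combinatorica} 2 (1982).
\bibitem[LS91]{LS91} L.~Lov\'asz and A.~Schrijver. Cones of matrices and set-functions and 0--1 optimization. \emph{SIAM J. Optim.} 1 (1991).
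\bibitem[Pis86]{Pis86} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206. Springer, 1986.
\bibitem[PX26]{PX26} A.~Potechin and J.~Xu. Sharp Lov\'asz-Theta bounds on random graphs. arXiv:2609.30064.
\bibitem[VDN92]{VDN92} D.~Voiculescu, K.~Dykema and A.~Nica. \emph{Free Random Variables}. AMS, 1992.
\bibitem[XFQT26]{XFQT26} H.~Xu, S.~Fu, Y.~Qiao and D.~Tao. Sharp norms from finite structure: graph matrices and structured chaoses. arXiv:2609.14266.
\end{thebibliography}

\end{document}
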